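\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title[Blow-up identities in arbitrary rank]{Blow-up identities for generalized Appell functions of arbitrary rank and their completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an identity for the generalized Appell functions of any reduced root system, with two free vector variables and one parameter for each Weyl orbit of roots. One specialization contains, for every rank, the identities which the blow-up formula imposes on generating functions of sheaves on $\mathbb{P}^2$. Bringmann, Manschot and Rolen had proved these analytically in rank $3$. We then prove a converse: the blow-up identities and duality generate all polynomial relations among these generating functions over the field generated by Jacobi forms. The converse holds for all ranks and all root systems simultaneously. Finally, we extend Zwegers' translation identity to Appell functions of an arbitrary positive definite integral lattice.
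\end{abstract}

\maketitle

\section{Introduction}

Let $e(z):=e^{2\pi iz}$ and $q^s:=e(s\tau)$ with $\tau\in\mathbb{H}$. The normalized Appell function
\[
\mu(u,v):=\frac{e^{\pi iu}}{\vartheta(v)}\sum_{k\in\Z}\frac{(-1)^kq^{k(k+1)/2}e(kv)}{1-e(u)q^k},
\]
with $\vartheta$ as in \eqref{eq:theta}, is central to Zwegers' theory of mock theta functions. A basic identity says that $\mu(u+x,v+x)-\mu(u,v)$ is a theta quotient \cite[Proposition 1.4]{Zw1}.

Higher-dimensional sums with one denominator were studied in \cite{Zw2}. Sums with several denominators arise from Lie superalgebras \cite{KW} and from sheaves on surfaces \cite{Man}. We use them in the following form (cf.\ \cite{CM1}). Let $\alpha_1,\dots,\alpha_n$ be a basis of a Euclidean space $V$ with integral Gram matrix. Let $\Lambda$ be the lattice which it spans, and $\omega_1,\dots,\omega_n$ the dual basis. We extend the inner product bilinearly to $V_\C$ and write $k^2=k\cdot k$. For $a,b\in V$ and $u,v\in V_\C$ set
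\begin{equation}\label{eq:A}
A_{a,b}(u,v):=\sum_{k\in\Lambda+b}\frac{q^{k^2/2}\,e(k\cdot v)\,e(a\cdot(u+k\tau))}{\prod_{j=1}^n\bigl(1-e(\alpha_j\cdot(u+k\tau))\bigr)},\qquad
\Theta_b(v):=\sum_{k\in\Lambda+b}q^{k^2/2}e(k\cdot v).
\end{equation}

Geometry supplies identities for such functions. Let $\phi:\Sigma_1\to\mathbb{P}^2$ be the blow-up of a point, with exceptional curve $C$ and fibre class $f$. Let $H_{r,c_1}(z;S)$ be the generating function of stack invariants of rank $r$ sheaves on $S$ which are slope semi-stable for the hyperplane class or its pull-back. The blow-up formula \cite{Yos} reads
\begin{equation}\label{eq:blowup}
H_{r,\phi^*c_1-kC}(z;\Sigma_1)=\eta^{-r}\,b_{r,k}(z)\,H_{r,c_1}(z;\mathbb{P}^2),
\end{equation}
where $b_{r,k}$ is a theta function of the root lattice $\mathrm{A}_{r-1}$. Using a theorem of Mozgovoy \cite{Moz} and wall-crossing, Manschot \cite{Man} expressed the left-hand side through generalized Appell functions. Comparing two values of $k$ therefore gives an identity among them.

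Bringmann, Manschot and Rolen \cite{BMR} proved the three identities for $r=3$ analytically, by comparing elliptic transformations and residues, and proposed the same procedure for larger $r$. To our knowledge, the identities for $r>3$ have so far been known only through geometry. Later work concerns modular completions: see \cite{ABMP} for $\mathrm{A}_2$, \cite{Al} for their compatibility with \eqref{eq:blowup}, and \cite{CM1,CM2} for general lattices.

Here we show that the blow-up identities are degenerations of one multivariable identity, valid for every root system. We also show that, apart from duality, there are no further identities among the generating functions.

\subsection*{Statement of results}
For $I\subseteq\{1,\dots,n\}$ let $V_I$ be the span of the $\alpha_i$ with $i\in I$. We write $x=x_I+x^I$ with $x_I\in V_I$ and $x^I\perp V_I$, and likewise on $V_\C$.

In the first three theorems, the $\alpha_j$ are the simple roots of a reduced crystallographic root system $R$, scaled so that all $d_\alpha:=\alpha^2/2$ are integers. Let $R^+$, $W$ and $P$ be its positive roots, Weyl group and weight lattice. Put $\alpha^\vee:=\alpha/d_\alpha$ and $R_I:=R\cap V_I$. For a $W$-invariant function $t:R\to\C$ define
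\[
\theta_\alpha(z):=\frac{\vartheta(z;d_\alpha\tau)}{i\,\eta(d_\alpha\tau)^3},\qquad
\rho:=\frac12\sum_{\alpha\in R^+}t_\alpha\alpha^\vee,\qquad
\Delta(x):=\prod_{\alpha\in R^+}\frac{\theta_\alpha(\alpha\cdot x+t_\alpha)}{\theta_\alpha(\alpha\cdot x)}.
\]
All identities are understood as identities of meromorphic functions. The main one is the following.

\begin{theorem}\label{thm1}
For $a,b,c\in P$, $x,y\in V_\C$ and every $t$, the sum
\[
\Phi_{a,b,c}(x,y):=\sum_{w\in W}\Delta(wx)\,A_{a,b}(wx+\rho,\,wy-\rho)\,\Theta_{a+c}(wy-\rho)
\]
satisfies $\Phi_{a,b,c}(x,y)=\Phi_{a,c,b}(x,y)$.
\end{theorem}

The blow-up identities appear at the point $(x,y)=(\rho,0)$. Set
\begin{gather}
C_I:=\frac{\prod_{\alpha\in R_I^+,\ \alpha\text{ not simple}}\theta_\alpha(\alpha\cdot\rho-t_\alpha)}{\prod_{\alpha\in R_I^+}\theta_\alpha(\alpha\cdot\rho+t_\alpha)},\notag\\
Z_{a,b}:=\sum_{I\subseteq\{1,\dots,n\}}C_I\sum_{\substack{k\in\Lambda+b\\ k_I=0}}
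\frac{q^{k^2/2}\,e(-k\cdot\rho)\,e\bigl(a\cdot(2\rho^I+k\tau)\bigr)}{\prod_{j\notin I}\bigl(1-e(\alpha_j\cdot(2\rho^I+k\tau))\bigr)}.\label{eq:Z}
\end{gather}

\begin{theorem}\label{thm2}
For $a,b\in P$, the quotient $h_{R,a}:=Z_{a,b}/\Theta_{a+b}(\rho)$ does not depend on $b$.
\end{theorem}

Call $a\in P$ \emph{reduced} if $0\le\omega_j\cdot a<1$ for all $j$. Take $R=\mathrm{A}_{r-1}$ with $d_\alpha=1$ and $t_\alpha=z$. Then $\Theta_{k\omega_1}(\rho)=b_{r,k}(z)$, and the formula of \cite[Section 4]{Man}, whose variable $z$ is half of ours, becomes
\[
H_{r,\ell C-kf}(z;\Sigma_1)=\Bigl(\frac{i}{\eta\,\vartheta(z)}\Bigr)^rZ_{a,\ell\omega_1},\qquad a\in k\omega_1+\Lambda\ \text{ reduced}.
\]
So Theorem \ref{thm2} includes an analytic proof of the blow-up identities in every rank. For $r=3$ the coefficients $C_I$ are
\[
1,\qquad \frac{i\eta^3}{\vartheta(2z)},\qquad -\frac{\eta^6\,\vartheta(z)}{\vartheta(2z)^2\,\vartheta(3z)}.
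\]
Theorems 1.1, 1.2 and 1.3 of \cite{BMR} compare $Z_{\omega_1,0}$ with $Z_{\omega_1,\omega_1}$, $Z_{\omega_1,-\omega_1}$ with $Z_{\omega_1,\omega_1}$, and $Z_{0,0}$ with $Z_{0,\omega_1}$, respectively.

We next state the converse. Let $\cK$ be the field generated by all meromorphic functions $g$ on $\C\times\mathbb{H}$ such that $g(z+N\tau,\tau)=q^ke(\ell z)g(z,\tau)$ for some integer $N\ge1$ and some $k,\ell\in\Q$. It contains every meromorphic function of $\tau$, the rational powers of $e(z)$, and all meromorphic Jacobi forms. Let $\Aut(R)$ be the group of isometries of $V$ which permute the simple roots.

\begin{theorem}\label{thm3}
Let $t_\alpha=z$ for all $\alpha$. Let $R$ run through the irreducible reduced root systems, scaled so that the shortest roots have $d_\alpha=1$. For each $R$, let $a\in P$ run through representatives of the $\Aut(R)$-orbits on $P/\Lambda$. Then the functions $h_{R,a}$ are algebraically independent over $\cK$.
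\end{theorem}

Clearly $Z_{\varphi a,\varphi b}=Z_{a,b}$ for $\varphi\in\Aut(R)$. These symmetries and Theorem \ref{thm2} express each $Z_{a,b}$ with $a$ reduced as a $\cK^\times$-multiple of one of the independent functions. Hence they generate the ideal of all polynomial relations over $\cK$ among these $Z_{a,b}$, $b\in P/\Lambda$. In type $\mathrm{A}$, every relation among the $H_{r,c_1}(z;\Sigma_1)$, with $r\ge2$ and $c_1$ taken modulo $r$, thus follows from \eqref{eq:blowup} and the duality $c_1\mapsto-c_1$. Equivalently, the functions $H_{r,c_1}(z;\mathbb{P}^2)$ with $r\ge2$ and $0\le c_1\le r/2$ are algebraically independent over $\cK$.

The last result needs no root system. It extends Zwegers' identity to any number of denominators. We write $A=A_{0,0}$ and $\Theta=\Theta_0$.

\begin{theorem}\label{thm4}
Let $\alpha_1,\dots,\alpha_n$ be any basis of $V$ with integral Gram matrix. For $u,v,x\in V_\C$, the difference
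\[
\frac{A(u,v)}{\Theta(v)}-\frac{A(u+x,v+x)}{\Theta(v+x)}
\]
is a finite linear combination of generalized Appell functions with fewer than $n$ denominators. The coefficients are exponentials times quotients of products of eta and theta functions. The combination is given by \eqref{eq:general}.
\end{theorem}

Theorem \ref{thm1} is proved by the principle used in \cite{BMR}: an entire function with an elliptic transformation law of negative index vanishes. The new point is that the weight $\Delta$, an elliptic version of Macdonald's \cite{Mac}, removes every pole in $t$, so that no residue has to be computed. The collapse of a sum over $W$ to a sum over subsets at $\rho$ is modelled on the calculation of truncated volumes by Kim and Weng \cite{KiW}. The proof of Theorem \ref{thm3} begins with a standard argument of difference algebra (cf.\ \cite{Karr,HS}). That of Theorem \ref{thm4} uses Langlands' combinatorial lemma, and is an analogue of the composition law for wall-crossing \cite{Joy}.

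Section 2 recalls the theta functions and proves three lemmas. The theorems are proved in Section 3.

\section{Preliminaries}

We use $\eta=\eta(\tau):=q^{1/24}\prod_{k\ge1}(1-q^k)$ and
\begin{equation}\label{eq:theta}
\vartheta(z)=\vartheta(z;\tau):=i\sum_{k\in\frac12+\Z}(-1)^{k-\frac12}q^{k^2/2}e(kz).
\end{equation}
The function $\theta_\alpha$ is odd and entire. Its zeros are simple and form the lattice $\Z+d_\alpha\tau\Z$, and $\theta_\alpha'(0)=2\pi i$. For $k\in\Z$ we have
\begin{equation}\label{eq:shift}
\theta_\alpha(z+1)=-\theta_\alpha(z),\qquad
\theta_\alpha(z+kd_\alpha\tau)=(-1)^kq^{-d_\alpha k^2/2}e(-kz)\,\theta_\alpha(z).
\end{equation}
Let $[\,\cdot\,]$ be $1$ if the enclosed condition holds and $0$ otherwise. If $\im x/\im\tau$ and $\im y/\im\tau$ are not integers, then Kronecker's identity \cite{Weil} states that
\begin{equation}\label{eq:kron}
\sum_{p,s\in\Z}\Bigl(\bigl[p+\tfrac{\im x}{\im\tau}>0\bigr]-\bigl[s+\tfrac{\im y}{\im\tau}<0\bigr]\Bigr)q^{ps}e(sx+py)=-\frac{i\eta^3\,\vartheta(x+y)}{\vartheta(x)\vartheta(y)},
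\end{equation}
with absolute convergence.

For a root system, the reflection in $\alpha_j$ permutes $R^+\setminus\{\alpha_j\}$, so that $\alpha_j\cdot\rho=t_{\alpha_j}$. Hence the projection $\rho_I$ is the vector $\rho$ of $R_I$. Weights of $R$ project to weights of $R_I$. For $b\in P$ the function $\Theta_b$ is $W$-invariant, so $\Theta_b(-\rho)=\Theta_b(\rho)$. This function is not identically zero, since it is positive for purely imaginary $t$ and $\tau$. Moreover $\alpha_j\cdot P\subseteq d_{\alpha_j}\Z$, and therefore
\begin{equation}\label{eq:entire}
A_{a,b}(u,v)\prod_{j=1}^n\theta_{\alpha_j}(\alpha_j\cdot u)\qquad(b\in P)
\end{equation}
is a locally uniformly convergent sum of entire functions of $(u,v)$.

Whenever an index $i$ is given, we write $L:=\{1,\dots,n\}\setminus\{i\}$. A superscript $(L)$ marks functions formed with the basis $(\alpha_j)_{j\in L}$ of $V_L$. In dimension zero they all equal $1$.

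\begin{lemma}\label{lem:step}
With $E_\beta:=q^{((a+\beta)^L)^2/2}\,e\bigl((a+\beta)^L\cdot v\bigr)$, we have
\begin{align*}
A_{a,b}(u,v)-A_{a+\alpha_i,b}(u,v)&=q^{-(a^L)^2/2}e\bigl(a^L\cdot(u-v)\bigr)\sum_{\beta\in b+\Z\alpha_i}E_\beta\,A^{(L)}_{a_L,\beta_L}(u_L,v_L),\\
\Theta_{a+b}(v)&=\sum_{\beta\in b+\Z\alpha_i}E_\beta\,\Theta^{(L)}_{a_L+\beta_L}(v_L).
\end{align*}
\end{lemma}

\begin{proof}
In the difference, the $i$-th denominator cancels. Split $\Lambda+b$ into the cosets $\beta+(\Lambda\cap V_L)$. On each of them $k^L=\beta^L$, and the components orthogonal to $V_L$ contribute
\[
q^{(\beta^L)^2/2+a^L\cdot\beta^L}e(\beta^L\cdot v+a^L\cdot u)=q^{-(a^L)^2/2}e\bigl(a^L\cdot(u-v)\bigr)E_\beta.
\]
The same splitting gives the second formula.
\end{proof}

Now fix an integer $N\ge1$ and put $s:=z/\tau$. Let $\sigma$ be the shift $z\mapsto z+N\tau$, and $\cC$ the field of $\sigma$-invariant meromorphic functions on $\C\times\mathbb{H}$. Let $\cK_N$ be the field generated over $\cC$ by the monomials $q^{ks^2+\ell s}$ with $k,\ell\in\Q$. For sufficiently divisible $N$, a given generator of $\cK$ is a monomial times an element of $\cC$, and so lies in $\cK_N$. For $m\in\Q_{>0}$ and $\nu\in\Q$ put
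\[
G_{m,\nu}:=q^{-\frac92m(s-\nu)^2},\qquad\text{so that}\qquad \sigma G_{m,\nu}=G_{m,\nu-N}.
\]

\begin{lemma}\label{lem:gauss}
Suppose that $g\in\cK_N$ and $\sigma g-g=\sum_{m,\nu}\kappa_{m,\nu}G_{m,\nu}$, a finite sum with $\kappa_{m,\nu}\in\cC$. Then $\sum_{\nu\in\nu_0+N\Z}\kappa_{m,\nu}=0$ for all $m$ and $\nu_0$.
\end{lemma}

\begin{proof}
The monomials are linearly independent over $\cC$. Indeed, evaluate a linear combination at $(z+jN\tau,\tau)$, where its coefficients are finite and non-zero at $(z,\tau)$. As $j\to\infty$, the term with lexicographically smallest $(k,\ell)$ dominates.

Thus $\cC[q^{\pm s^2/M},q^{\pm s/M}]$ is a $\sigma$-stable Laurent polynomial ring for each integer $M\ge1$. Choose $M$ so that it contains $\sigma g-g$ and so that $g=g_1/g_2$ with coprime elements $g_1,g_2$ of this ring. Then $\sigma g_2$ is a unit times $g_2$. So the shear $(k,\ell)\mapsto(k,\ell+2kN)$ maps the finite set of exponents of $g_2$ to a translate of itself. This forces all exponents to have the same $k$, which we may take to be $0$. Since $\sigma$ multiplies the $q^{\ell s}$ by the distinct elements $q^{\ell N}$ of $\cC$, only one $\ell$ occurs. Hence $g$ is a Laurent polynomial.

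Up to factors in $\cC^\times$, the $G_{m,\nu}$ are the monomials with $k<0$, and the span of the other monomials is $\sigma$-stable. The sums in the statement therefore telescope to zero.
\end{proof}

The last lemma is Langlands' combinatorial lemma for an arbitrary basis (cf.\ \cite{GKM}). We include a proof.

\begin{lemma}\label{lem:cones}
Let $f_1,\dots,f_p$, $p\ge1$, be a basis of a Euclidean space, with dual basis $f_1^*,\dots,f_p^*$. Let $U_I$ be the cone spanned by the $f_i$ with $i\in I$ and the $f_j^*$ with $j\notin I$. If $X$ lies on the boundary of no $U_I$, then $\sum_I(-1)^{|I|}[X\in U_I]=0$.
\end{lemma}

\begin{proof}
For $0\le\varepsilon\le1$ let $\psi_\varepsilon$ be the map on $\mathbb{R}^p$ which is linear on each orthant, sends the $j$-th unit vector to $(1-\varepsilon)f_j^*+\varepsilon f_j$, and sends its negative to $f_j$. Consider the orthant whose negative coordinates are indexed by $I$. There the determinant of $\psi_\varepsilon$ in the basis $(f_j)$ is $(-1)^{|I|}$ times a principal minor of the positive definite matrix $(1-\varepsilon)(f_i^*\cdot f_j^*)_{i,j}+\varepsilon\,\mathrm{Id}$. So $\psi_\varepsilon$ is a proper homotopy, and the sum is the degree of $\psi_0$. This degree is $0$, because $\psi_1$ is not surjective.
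\end{proof}

\section{Proofs of theorems}

\begin{proof}[Proof of Theorem \ref{thm1}]
We use induction on $n$, the case $n=0$ being trivial. Since $\Phi_{a,b,c}$ is a product over the components of $R$, we may assume that $R$ is irreducible. Fix $b,c,y,\tau$, and fix $x$ with $\theta_\alpha(\alpha\cdot x)\ne0$ for all roots $\alpha$. Put $D_a(t):=\Phi_{a,b,c}-\Phi_{a,c,b}$. The numerator of $\Delta(wx)$ contains $\prod_j\theta_{\alpha_j}(\alpha_j\cdot(wx+\rho))$. By \eqref{eq:entire}, $D_a$ is an entire function of $t$.

We first show that $D_a=D_{a+\alpha_i}$ for every $i$. Apply Lemma \ref{lem:step} with $u=wx+\rho$ and $v=wy-\rho$, and let $w$ run through a coset $W_Lw_1$ of the Weyl group $W_L$ of $R_L$. The components $u^L$ and $v^L$ are constant on this coset. So is the product of the factors of $\Delta(wx)$ with $\alpha\in R^+\setminus R_L^+$, since $W_L$ permutes these roots. Up to a factor independent of $b$ and $c$, the coset therefore contributes
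\[
\sum_{\beta\in b+\Z\alpha_i}\ \sum_{\gamma\in c+\Z\alpha_i}E_\beta E_\gamma\,\Phi^{(L)}_{a_L,\beta_L,\gamma_L}\bigl((w_1x)_L,(w_1y)_L\bigr)
\]
to $\Phi_{a,b,c}-\Phi_{a+\alpha_i,b,c}$. By induction this is symmetric in $b$ and $c$. Hence $D_a$ depends only on $a$ modulo $\Lambda$.

Next we find the elliptic transformation law. Let $\lambda:=\sum_{\alpha\in R^+}\alpha\in\Lambda$. Replacing every $t_\alpha$ by $t_\alpha+d_\alpha z$ replaces $\rho$ by $\rho+z\lambda/2$. Since $\lambda\cdot P\subseteq\Z$, the choice $z=2$ leaves $D_a$ unchanged. For $z=2\tau$, shifting the summation variable in \eqref{eq:A} by $\mp\lambda$ gives
\begin{align*}
A_{a,b}(u+\lambda\tau,v-\lambda\tau)&=q^{3\lambda^2/2}\,e\bigl(\lambda\cdot(2u-v)\bigr)\,A_{a-2\lambda,b}(u,v),\\
\Theta_{a+c}(v-\lambda\tau)&=q^{-\lambda^2/2}\,e(\lambda\cdot v)\,\Theta_{a+c}(v).
\end{align*}
By \eqref{eq:shift}, $\Delta(wx)$ is multiplied by $e(-2\lambda\cdot wx)\prod_{\alpha\in R^+}q^{-2d_\alpha}e(-2t_\alpha)$. As $u=wx+\rho$, the product of the three multipliers does not depend on $w$. We have $\lambda\cdot\alpha^\vee=2\hgt(\alpha^\vee)$, where $\hgt(\alpha^\vee)$ is the height in the dual root system. Using $D_{a-2\lambda}=D_a$, we obtain
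\begin{equation}\label{eq:law}
D_a(t+2\tau d)=\prod_{\alpha\in R^+}\bigl(q^{d_\alpha}e(t_\alpha)\bigr)^{2\hgt(\alpha^\vee)-2}\,D_a(t),\qquad d:=(d_\alpha)_{\alpha\in R}.
\end{equation}

For fixed $t$, the entire function $g(z):=D_a(t+zd)$ thus satisfies $g(z+2)=g(z)$ and $g(z+2\tau)=\kappa\,e(Mz)g(z)$. Here $\kappa\neq0$ is constant and $M=2\sum_{\alpha\in R^+}d_\alpha(\hgt(\alpha^\vee)-1)$. If $g\ne0$, the argument principle gives $-2M$ zeros in a period parallelogram. For $n\ge2$ we have $M>0$, and so $g=0$.

For $n=1$, \eqref{eq:law} says that $D_a$ is doubly periodic, hence constant. We evaluate it at $t=0$, where $\Delta=1$ and $\rho=0$. Since $2P=\Lambda$, the substitution $k\mapsto-k$ shows that $\Theta_{a+c}$ is even and that $A_{a,b}(-x,-y)=-A_{\alpha_1-a,b}(x,y)$. So
\[
\Phi_{a,b,c}=\bigl(A_{a,b}(x,y)-A_{\alpha_1-a,b}(x,y)\bigr)\,\Theta_{a+c}(y).
\]
As $\alpha_1-a\in a+\Z\alpha_1$, Lemma \ref{lem:step} shows that the bracket is $\Theta_{a+b}(y)$ times a factor independent of $b$. Thus $D_a=0$.
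\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $y=0$, Theorem \ref{thm1} says that the quotient of
\begin{equation}\label{eq:sum}
\sum_{w\in W}\Delta(wx)\,A_{a,b}(wx+\rho,-\rho)
\end{equation}
by $\Theta_{a+b}(\rho)$ is independent of $b$. It suffices to show that \eqref{eq:sum} tends to $\Delta(\rho)Z_{a,b}$ as $x\to\rho$.

We may take $t$ generic, so that no non-zero integral linear form in its values on the $W$-orbits lies in $\Z+\Z\tau$. If $w^{-1}\alpha=\sum_jk_j\alpha_j$, then $\alpha\cdot w\rho=\sum_jk_jt_{\alpha_j}$. Hence $\theta_\alpha(\alpha\cdot w\rho)\ne0$, and $\theta_\alpha(\alpha\cdot w\rho+t_\alpha)=0$ exactly when $-w^{-1}\alpha$ is simple. In particular $\Delta(\rho)\ne0$. By \eqref{eq:entire}, the term of $w$ tends to zero if such a factor vanishes for a non-simple $\alpha\in R^+$. So $w$ can contribute only if $-w\alpha_j$ is simple for every $j$ in $I:=\{j:w\alpha_j<0\}$.

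We claim that $w$ is then the longest element $w_I$ of $W_I$. For $j\in I$, the root $ww_I\alpha_j$ is positive. For $j\notin I$, it differs from the positive root $w\alpha_j\notin wV_I$ by an element of $wV_I$. Since $wV_I$ is spanned by simple roots, $ww_I\alpha_j$ has a positive coefficient at some other simple root, and is again positive. Thus $ww_I=1$.

Now let $w=w_I$. Then $u=w_Ix+\rho$ tends to $2\rho^I$. For $j\in I$ we have
\[
\frac{\theta_{\alpha_j}(\alpha_j\cdot u)}{1-e(\alpha_j\cdot(u+k\tau))}\longrightarrow-[\alpha_j\cdot k=0],
\]
while the denominators with $j\notin I$ stay non-zero. This produces $(-1)^{|I|}$ times the inner sum in \eqref{eq:Z}. The element $w_I$ permutes $R^+\setminus R_I^+$, and $\alpha\cdot w_I\rho=-\alpha\cdot\rho$ for $\alpha\in R_I$. So the remaining factors of $\Delta(w_Ix)$ tend to
\[
\prod_{\alpha\in R^+\setminus R_I^+}\frac{\theta_\alpha(\alpha\cdot\rho+t_\alpha)}{\theta_\alpha(\alpha\cdot\rho)}\cdot
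\frac{\prod_{\alpha\in R_I^+,\ \alpha\text{ not simple}}\theta_\alpha(t_\alpha-\alpha\cdot\rho)}{\prod_{\alpha\in R_I^+}\theta_\alpha(-\alpha\cdot\rho)}=(-1)^{|I|}\Delta(\rho)\,C_I.
\]
Summing over $I$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We add $\sqrt2\,\mathrm{A}_n$ ($n\ge1$) and $\sqrt3\,\mathrm{A}_1$ to the list of root systems, and prove independence for this longer list. Every component of every $R_I$ is then isometric to a member of the list.

Suppose that there is a non-trivial relation. From now on we consider only the finitely many $R$ up to the largest rank which it involves. Write $\rho=z\delta$, where $\delta=\sum_j\omega_j$. Choose $N$ divisible by $12$ such that the coefficients of the relation lie in $\cK_N$, and such that $N\delta_I\in\Lambda$ for all $R$ and $I$. We may replace the $h_{R,a}$ by
\[
g_{R,a}:=q^{-\frac92\delta^2s^2}h_{R,a}.
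\]
These functions are invariant under $\Aut(R)$, and are multiplicative over the components of a reducible root system.

\smallskip
\noindent\emph{Step 1: two recurrences.} We claim that for all $a\in P$ and all $i$,
\begin{gather}
g_{R,a}-g_{R,a+\alpha_i}=G_{m,\nu}\,g_{R_L,a_L},\qquad\text{where } m=(\delta^L)^2\text{ and } a^L=3\nu\delta^L,\label{eq:rec1}\\
\sigma g_{R,a}=g_{R,a-3N\delta}.\label{eq:rec2}
\end{gather}
Note that $\delta^L$ spans the line $V_L^\perp$, since $\omega_i\cdot\delta>0$.

In $Z_{a,b}-Z_{a+\alpha_i,b}$ the terms with $i\in I$ cancel. For $I\subseteq L$ we split the sum as in Lemma \ref{lem:step}, with $u=2\rho^I$ and $v=-\rho$. This gives
\[
Z_{a,b}-Z_{a+\alpha_i,b}=q^{-(a^L)^2/2}e(3a^L\cdot\rho)\sum_{\beta\in b+\Z\alpha_i}E_\beta\,Z^{(L)}_{a_L,\beta_L}.
\]
By Theorem \ref{thm2} and the second formula of Lemma \ref{lem:step}, the last sum is $h_{R_L,a_L}\Theta_{a+b}(\rho)$. Since $\delta^2=(\delta_L)^2+(\delta^L)^2$, we get \eqref{eq:rec1}.

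For \eqref{eq:rec2}, put $Y:=q^{Ns+N^2/2}$. The substitution $k\mapsto k-2N\delta^I$ shows that $\sigma$ multiplies the inner sum of \eqref{eq:Z} by $Y^{8(\delta^I)^2}$ and replaces $a$ by $a-3N\delta$. By \eqref{eq:shift}, $\sigma$ multiplies $\theta_\alpha(jz)$ by $Y^{-j^2/d_\alpha}$ for $j\in\Z$. So it multiplies $C_I$ by $Y$ raised to the power
\[
\sum_{\alpha\in R_I^+}\frac{(\alpha\cdot\delta+1)^2-(\alpha\cdot\delta-1)^2}{d_\alpha}=4\sum_{\alpha\in R_I^+}\alpha^\vee\cdot\delta=8(\delta_I)^2.
\]
Finally $\sigma\Theta_{a+b}(\rho)=Y^{-\delta^2}\Theta_{a+b}(\rho)$. Thus $\sigma h_{R,a}=Y^{9\delta^2}h_{R,a-3N\delta}$, which is \eqref{eq:rec2}.

\smallskip
\noindent\emph{Step 2: passage to derivations.} For each $R$ and each $\Aut(R)$-orbit on $P/\Lambda$ take a variable, whose degree is the rank of $R$. Write $X_{R,a}$ for the variable belonging to the orbit of $a$. We extend this notation multiplicatively to reducible systems, with value $1$ in rank zero. Let $\ev$ be the $\cK_N$-algebra homomorphism on $\cK_N[X]$ which sends each variable to $g_{R,a}$, with $a$ the chosen representative. By \eqref{eq:rec1} and induction on the rank, we have for every $a\in P$
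\begin{equation}\label{eq:lower}
g_{R,a}=\ev(X_{R,a}+\text{terms of lower degree}).
\end{equation}

For $m\in\Q_{>0}$ and $\nu\in\Q$ define a $\cC$-linear derivation of $\cC[X]$ by
\[
\partial_{m,\nu}X_{R,a}:=\sum_iX_{R_L,a'_L}.
\]
The sum is over those $i$ for which $(\delta^L)^2=m$ and some $a'\in a+\Lambda$ satisfies $(a')^L=3\nu\delta^L$. Such an $a'$ is unique modulo $\Lambda\cap V_L$, and the sum is invariant under $\Aut(R)$. So $\partial_{m,\nu}$ is well defined. It depends only on $\nu$ modulo $N$, because $N\delta$ and $N\delta_L$ lie in $\Lambda$.

Walk from $a-3N\delta$ to $a$ by adding simple roots, and apply \eqref{eq:rec1} at each step. For fixed $i$, every class modulo $N$ of numbers $\nu$ with $3\nu\delta^L\in(a+\Lambda)^L$ occurs exactly once. By \eqref{eq:rec2} and \eqref{eq:lower}, we can therefore extend $\sigma$ to a ring endomorphism of $\cK_N[X]$ which commutes with $\ev$ and has the form
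\begin{equation}\label{eq:lift}
\sigma X_{R,a}=X_{R,a}+\sum_{m,\nu}G_{m,\nu}\,p_{m,\nu}+(\text{terms of degree at most }\operatorname{rank}R-2).
\end{equation}
Here the $p_{m,\nu}\in\Z[X]$ are homogeneous of degree $\operatorname{rank}R-1$, and $\sum_{\nu\in\nu_0+N\Z}p_{m,\nu}=\partial_{m,\nu_0}X_{R,a}$.

Choose $F\ne0$ in the kernel of $\ev$ of least degree $\ell\ge1$, and with the fewest monomials of degree $\ell$. Normalize one of their coefficients to $1$. Then $\sigma F-F$ lies in the kernel and has fewer monomials of degree $\ell$, so $\sigma F=F$. In degree $\ell$, this says that the top homogeneous part $F_\ell$ has coefficients in $\cC$. In degree $\ell-1$, we apply \eqref{eq:lift} and Lemma \ref{lem:gauss} to the coefficient of each monomial. This gives $\partial_{m,\nu}F_\ell=0$ for all $m$ and $\nu$.

\smallskip
\noindent\emph{Step 3: only constants are killed by all $\partial_{m,\nu}$.} Among the non-constant homogeneous $F\in\cC[X]$ killed by all $\partial_{m,\nu}$, choose one for which the largest rank $n$ of a variable is least, and then the degree is least. On polynomials in variables of rank at most $n$, the $\partial_{m,\nu}$ commute with the partial derivatives in the variables of rank $n$. By minimality these partial derivatives of $F$ are constant. Hence
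\[
F=\sum_{\operatorname{rank}R=n}\kappa_{R,a}X_{R,a}+F_0,
\]
where the $\kappa_{R,a}\in\cC$ are not all zero, and each monomial of $F_0$ has at least two factors.

The tables of \cite{Bou} give the following values of $\delta^2$:
\begin{gather*}
\mathrm{A}_n:\tfrac{n(n+1)(n+2)}{12},\qquad
\mathrm{B}_n:\tfrac{n(n+1)(2n+1)}{12},\qquad
\mathrm{C}_n:\tfrac{n(4n^2-1)}{12},\qquad
\mathrm{D}_n:\tfrac{n(n-1)(2n-1)}{6},\\
\mathrm{E}_6:78,\qquad \mathrm{E}_7:\tfrac{399}{2},\qquad \mathrm{E}_8:620,\qquad \mathrm{F}_4:39,\qquad \mathrm{G}_2:\tfrac{14}{3}.
\end{gather*}
Here $n\ge2,3,4$ for $\mathrm{B}_n,\mathrm{C}_n,\mathrm{D}_n$, respectively, and rescaling $R$ by $\sqrt d$ divides $\delta^2$ by $d$. From these values and the Dynkin diagrams we read off three facts.
\begin{enumerate}
\item[(i)] Different members of our list with the same rank have different $\delta^2$.
\item[(ii)] For an end node $i$, the number $(\delta^L)^2=\delta^2-(\delta_L)^2$ is at most $\frac12$ in rank one, and exceeds $\frac12$ in higher rank.
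\item[(iii)] Two end nodes whose removal leaves isometric root systems are conjugate under $\Aut(R)$.
\end{enumerate}

Pick $(R,a)$ with $\kappa_{R,a}\ne0$, taking $a$ reduced. In the numbering of \cite{Bou}, let $i=n$ in types $\mathrm{C}_n$ and $\mathrm{E}_7$, and $i=1$ otherwise. This is an end node. Define $m$ and $\nu$ as in \eqref{eq:rec1}, and consider the coefficient of $X_{R_L,a_L}$ in $\partial_{m,\nu}F$.

The polynomial $F_0$ does not contribute. Indeed, $F_0=0$ if $n=1$. If $n\ge2$, then $X_{R_L,a_L}$ is a single variable. It could only arise from applying $\partial_{m,\nu}$ to a factor of rank one, which gives zero by (ii).

Suppose that $X_{R',a'}$ contributes through a node $i'$. Removing $i'$ leaves a system isometric to $R_L$, so $i'$ is an end node, and $R'$ has the same value $(\delta_L)^2+m$ of $\delta^2$ as $R$. By (i), $R'=R$. By (iii), after changing $a'$ within its orbit, we may assume that
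\[
i'=i,\qquad \omega_i\cdot a'=\omega_i\cdot a,\qquad X_{R_L,a'_L}=X_{R_L,a_L}.
\]
Outside type $\mathrm{D}$, pairing with $\omega_i$ embeds $P/\Lambda$ in $\Q/\Z$, so $a'\in a+\Lambda$. In type $\mathrm{D}$ there are two cases. If $\omega_1\cdot a=\frac12$, then $a$ and $a'$ lie in the two spinor classes, which are conjugate. If $\omega_1\cdot a=0$, then $a,a'\in V_L$ lie in the trivial class or the vector class. The equality $X_{R_L,a'}=X_{R_L,a}$ shows that $a\in\Lambda$ if and only if $a'\in\Lambda$.

In all cases $X_{R',a'}=X_{R,a}$. The coefficient in question is therefore a positive integer multiple of $\kappa_{R,a}$. This contradicts $\partial_{m,\nu}F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Put $u':=u+x$, $v':=v+x$, $\xi:=\im u/\im\tau$ and $\xi':=\im u'/\im\tau$. By continuity we may assume that $\xi$ and $\xi'$ have irrational inner product with every non-zero vector of $\Lambda$. For $X,Y\in V$ define
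\begin{align*}
S_I(X,Y)&:=\prod_{i\in I}\bigl([\alpha_i\cdot X>0]-[(\omega_i)_I\cdot Y>0]\bigr),\\
S^I(X,Y)&:=\prod_{j\notin I}\bigl([\alpha_j^I\cdot X>0]-[\omega_j\cdot Y>0]\bigr).
\end{align*}
These depend only on the components in $V_I$ and in $V_I^\perp$, respectively. For $X'\in\Lambda+\xi'$ we claim that
\begin{equation}\label{eq:cocycle}
S^\emptyset(X,Y)=\sum_IS_I(X,X')\,S^I(X',Y).
\end{equation}
Expand the right-hand side. For $J\subseteq J'$, the term $(-1)^{n-|J'|}\prod_{i\in J}[\alpha_i\cdot X>0]\prod_{j\notin J'}[\omega_j\cdot Y>0]$ appears with coefficient
\[
\sum_{J\subseteq I\subseteq J'}(-1)^{|I\setminus J|}\prod_{i\in I\setminus J}[(\omega_i)_I\cdot X'>0]\prod_{j\in J'\setminus I}[\alpha_j^I\cdot X'>0].
\]
For $J\ne J'$ this is the sum of Lemma \ref{lem:cones} for the basis $(\alpha_j^J)_{j\in J'\setminus J}$ of $V_{J'}\cap V_J^\perp$, whose dual basis is $((\omega_j)_{J'})$, evaluated at the projection of $X'$. So it vanishes, and the terms with $J=J'$ give \eqref{eq:cocycle}.

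Expanding the denominators in geometric series, we get
\[
A(u,v)\Theta(v')=\sum_{k,k',m\in\Lambda}S^\emptyset(k+\xi,-m)\,\Psi,
\]
where, since $u+v'=u'+v$,
\begin{align}
\Psi&=q^{k^2/2+k\cdot m+(k'+m)^2/2}\,e\bigl(k\cdot v+m\cdot u+(k'+m)\cdot v'\bigr)\notag\\
&=q^{(k+k'+m)^2/2-k\cdot k'}\,e\bigl((k+k'+m)\cdot(u+v')-k\cdot u'-k'\cdot u\bigr)\label{eq:psi2}\\
&=q^{k'^2/2+k'\cdot m+(k+m)^2/2}\,e\bigl(k'\cdot v'+m\cdot u'+(k+m)\cdot v\bigr).\label{eq:psi3}
\end{align}
We insert \eqref{eq:cocycle} with $X'=k'+\xi'$. By \eqref{eq:psi3}, the term $I=\emptyset$ is $A(u',v')\Theta(v)$.

For $I\neq\emptyset$, let $\Gamma_I$ be the finite quotient of $\Lambda$ by $(\Lambda\cap V_I)\oplus(\Lambda\cap V_I^\perp)$. A coset $\beta\in\Gamma_I$ is the product of its projections $\beta_I$ and $\beta^I$. Let $k,k',m$ run through cosets $\beta,\gamma,\mu$. Use \eqref{eq:psi2} for the components in $V_I$, and \eqref{eq:psi3} for those in $V_I^\perp$. Writing $\Theta[\,\cdot\,]$ for the theta series summed over a coset, we obtain
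\begin{multline}\label{eq:general}
A(u,v)\Theta(v')-A(u',v')\Theta(v)\\
=\sum_{I\ne\emptyset}\ \sum_{\beta,\gamma,\mu\in\Gamma_I}\Theta[(\beta+\gamma+\mu)_I](u+v')\ \Theta[(\beta+\mu)^I](v)\ T_{I,\beta,\gamma}\,B_{I,\gamma,\mu},
\end{multline}
with
\begin{align*}
T_{I,\beta,\gamma}&:=\sum_{k\in\beta_I,\ k'\in\gamma_I}S_I(k+\xi,k'+\xi')\,q^{-k\cdot k'}e(-k\cdot u'-k'\cdot u),\\
B_{I,\gamma,\mu}&:=\sum_{k'\in\gamma^I,\ m\in\mu^I}S^I(k'+\xi',-m)\,q^{k'^2/2+k'\cdot m}e(k'\cdot v'+m\cdot u').
\end{align*}
It remains to evaluate these two series. The evaluation also shows that they converge absolutely, which justifies the rearrangement. Let $M$ be the Gram determinant of $(\alpha_i)_{i\in I}$.

In $T_{I,\beta,\gamma}$ use the coordinates $p_i=\alpha_i\cdot k$ and $s_i=-(\omega_i)_I\cdot k'$, so that $-k\cdot k'=\sum_{i\in I}p_is_i$. The vector $(s_i)$ runs through a translate of $\Z^I$, and $(p_i)$ through finitely many cosets of $M\Z^I$. On the piece containing $(p_i^0,s_i^0)_{i\in I}$, the sum factors into series \eqref{eq:kron} with $M\tau$ in place of $\tau$. Their arguments are
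\[
\alpha_i\cdot u+p_i^0\tau\qquad\text{and}\qquad M\bigl(s_i^0\tau-(\omega_i)_I\cdot u'\bigr),
\]
and they are multiplied by $q^{p_i^0s_i^0}e\bigl(s_i^0\,\alpha_i\cdot u-p_i^0\,(\omega_i)_I\cdot u'\bigr)$. So $T_{I,\beta,\gamma}$ is a finite sum of coefficients of the stated kind.

Finally, $M\alpha_j^I\in\Lambda\cap V_I^\perp$ for $j\notin I$. Summing the geometric series in these directions gives
\[
B_{I,\gamma,\mu}=\sum_{\substack{m\in\mu^I\\ 0\le\omega_j\cdot m<M\ (j\notin I)}}\ \sum_{k'\in\gamma^I}\frac{q^{k'^2/2}\,e(k'\cdot v')\,e(m\cdot(u'+k'\tau))}{\prod_{j\notin I}\bigl(1-e(M\alpha_j^I\cdot(u'+k'\tau))\bigr)}.
\]
This is a finite sum of functions \eqref{eq:A} for the basis $(M\alpha_j^I)_{j\notin I}$, each with $n-|I|$ denominators. Dividing \eqref{eq:general} by $\Theta(v)\Theta(v')$ completes the proof.
\end{proof}

\end{document}
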